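\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}

\begin{document}

\title{Highly unstable sets come from the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if a set of size at most $Kk$ in an Abelian group has the $k$-order property of Terry and Wolf, then a $K^{-O(1)}$ proportion of any witness is Freiman isomorphic to a witness in $\Z$. It follows that, in every Abelian group, a set of size $N$ with no $r$-term arithmetic progression is $O(N^{1-c/r})$-stable. The same argument moves progression-free sets of small doubling into the integers with polynomial loss.
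\end{abstract}

\maketitle

\setcounter{section}{1}

The standard example of an unstable subset of a group is the set of natural numbers inside the integers. In \cite{san} Sanders began a quantitative study of how closely a finite set can imitate this example in the presence of torsion. This note proves an inverse theorem, valid in every Abelian group and with polynomial bounds: a set can be nearly as unstable as its size permits only by containing a large piece of the integers.

Throughout, $G$ is an Abelian group, $[k]:=\{1,\dots,k\}$, $\T:=\R/\Z$, and implied constants are absolute. Following Terry and Wolf \cite{terwol}, vectors $s,t\in G^k$ \textbf{witness the $k$-order property} in $A\subset G$ when
\begin{equation*}
s_i+t_j\in A \iff i\leq j,
\end{equation*}
and $A$ is \textbf{$k$-stable} when no such vectors exist. The entries of $s$ are necessarily distinct, as are those of $t$, so $k\leq |A|$. For $I\subset[k]$ we put
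\begin{equation*}
X_I:=\{s_i+t_j:i,j\in I\}.
\end{equation*}
A bijection $\psi$ between subsets of Abelian groups is a \textbf{Freiman isomorphism} if $x+y=x'+y'$ holds exactly when $\psi(x)+\psi(y)=\psi(x')+\psi(y')$.

The terminology comes from model theory, and for bounded $k$ there is a well-developed structure theory of $k$-stable sets (see \cite{terwol,con}). At the opposite extreme, Sanders proved that sets of size $N$ in $\F_2^\infty$ are $O(N^{1-c})$-stable for some absolute $c>0$. He asked more generally about groups without long arithmetic progressions, and observed that one step of his proof is special to characteristic $2$.

Two families of examples indicate what a general theorem should say. The first shows that any set of integers with small difference set gives rise to a highly unstable set.

\begin{proposition}\label{prop.z}
Suppose that $U\subset\Z$ has size $k$. Then the set of non-negative elements of $U-U$ has the $k$-order property.
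\end{proposition}
\begin{proof}
List $U$ as $u_1<\dots<u_k$, and take $s_i:=-u_i$ and $t_j:=u_j$.
\end{proof}

The second shows that torsion alone is no obstacle.

\begin{proposition}\label{prop.box}
Suppose that $G$ is a direct sum of $n$ finite cyclic groups. Then some subset of $G$ has the $k$-order property with $k\geq 2^{-n}|G|$.
\end{proposition}
\begin{proof}
Let the summands have orders $q_1,\dots,q_n$, and let $U\subset\Z^n$ be the box $\prod_l\{0,\dots,\lceil q_l/2\rceil-1\}$. Repeat the previous construction with the lexicographic order on $\Z^n$. The quotient map $\Z^n\rightarrow G$ is injective on $U-U$, so it preserves the order property.
\end{proof}

The box here is Freiman isomorphic to a set of integers, so the second family is really an instance of the first. Our main result says that the same is true of the sets underlying every example. It may be read as an approximate form of the fact that an Abelian group can be ordered if and only if it is torsion-free \cite{levi}.

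\begin{theorem}\label{thm.main}
Suppose that $K\geq 2$, and that $s,t\in G^k$ witness the $k$-order property in a set $A$ of size at most $Kk$. Then
\begin{enumerate}
\item there are $I\subset[k]$ with $|I|\geq k/3$, an integer $n=O(\log K)$, and a homomorphism $G\rightarrow\T^n$ whose restriction to $X_I$ is a Freiman isomorphism onto its image;
\item there is $J\subset[k]$ with $|J|\geq K^{-O(1)}k$ such that $X_J$ is Freiman isomorphic to a set of integers.
\end{enumerate}
\end{theorem}

If $\psi$ is the isomorphism in the second part and $o\in J$, then
\begin{equation*}
\psi(s_i+t_j)=\psi(s_i+t_o)+\bigl(\psi(s_o+t_j)-\psi(s_o+t_o)\bigr)\quad\text{for all }i,j\in J,
\end{equation*}
so $\psi(A\cap X_J)$ has the $|J|$-order property in $\Z$. In $\F_2^\infty$ we always have $x+x=y+y$, which forces $|J|=1$. Thus $k\leq K^{O(1)}$ there, and this is Sanders' theorem. More generally, it is enough to forbid long progressions in the set, with no assumption on the group.

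\begin{corollary}\label{cor.ap}
There is an absolute $c>0$ with the following property. Suppose that $r\geq 3$ and that $A\subset G$ has size $N\geq 1$ and contains no $r$ distinct elements in arithmetic progression. Then $A$ is $O(N^{1-c/r})$-stable.
\end{corollary}

The proof of Theorem \ref{thm.main} uses only a little of the order property, and it applies equally to Roth's theorem. Call $A\subset G$ \textbf{progression-free} if the only solutions of $x+y=z+z$ in $A$ have $x=y=z$. Write $r_3(N)$ for the largest size of a progression-free subset of $[N]$.

\begin{theorem}\label{thm.roth}
Suppose that $K\geq 2$ and that $A\subset G$ is a progression-free set of size $N\geq 1$ with $|A+A|\leq KN$. Then some subset of $A$ of size at least $K^{-O(1)}N$ is Freiman isomorphic to a set of integers. Moreover $N/r_3(N)\leq K^{O(1)}$.
\end{theorem}

In $\Z$ the last inequality is due to Ruzsa \cite{ruz}. In general groups, Henriot \cite{hen} obtained bounds by adapting a Fourier-analytic proof of Roth's theorem to sets of small doubling. For dense subsets of finite Abelian groups, Sabatini \cite[Proposition 5.1]{sab} has recently transferred bounds from intervals. Theorem \ref{thm.roth} transfers any bound on $r_3$, for instance that of Kelley and Meka \cite{kelmek}, to sets of small doubling in all Abelian groups.

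A polynomial loss in Theorem \ref{thm.main} is unavoidable. The next result shows that the exponent in its second part must exceed $1.4$, and it improves the exponent $0.541\dots$ of the construction in \cite{san}.

\begin{proposition}\label{prop.lower}
For every sufficiently large $N$, some set of size $N$ in $\F_2^\infty$ has the $k$-order property with $k\geq N^{0.59}$.
\end{proposition}

Two limitations should be mentioned. First, we do not determine the best exponent, even in $\F_2^\infty$. Secondly, Theorem \ref{thm.main} describes the sets which carry a long order and not the order itself. We do not know whether, still with polynomial loss, one can arrange that $A\cap X_J$ is the preimage of $\N$ under a Freiman homomorphism.

The proof has three parts. We first find a set of small doubling, then bound the amount of torsion in it, and finally separate its points with random characters. We use two standard sumset estimates \cite{taovu}, writing $aS$ for the $a$-fold sumset of $S$. If $S,T$ are finite and non-empty with $|S+T|\leq L|T|$, then the Pl\"unnecke--Ruzsa inequality gives $|aS-bS|\leq L^{a+b}|T|$, and Ruzsa's covering lemma gives a set $F$ with $|F|\leq L$ and $S\subset F+T-T$.

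The first part is essentially the opening step of Sanders' argument.

\begin{lemma}\label{lem.doubling}
Suppose that $k\geq 3$ and that $s,t\in G^k$ witness the $k$-order property in a set $A$ of size at most $Kk$. Then there is $I\subset[k]$ with $|I|\geq k/3$ and $|X_I+X_I|\leq(75K^3)^8|I|$.
\end{lemma}
\begin{proof}
Put $l:=\lfloor k/3\rfloor\geq k/5$ and $I:=\{l+1,\dots,k-l\}$. Let $S:=\{s_i:i\in I\}$ and $T:=\{t_j:j\in I\}$, so that $X_I=S+T$. For each $x\in X_I$ fix a representation $x=s_i+t_j$ with $i,j\in I$. For $a\leq l$ and $b>k-l$ the triple
\begin{equation*}
(s_i+t_b,\ s_a+t_b,\ s_a+t_j)
\end{equation*}
lies in $A^3$. Its alternating sum is $x$, so it determines $x$, and then $a$ and $b$. Hence $|S+T|l^2\leq|A|^3$, which gives $|S+T|\leq L|I|$ with $L:=75K^3$. By the covering lemma $S\subset F+T-T$ with $|F|\leq L$. Therefore $X_I+X_I\subset 2F+4T-2T$, and the Pl\"unnecke--Ruzsa inequality bounds the size of this set by $L^8|I|$.
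\end{proof}

For the second part we shall take Cartesian powers. The order property does not obviously survive this, so we replace it by a weaker condition which does. A \textbf{ladder} of length $k$ is a triple of vectors $s,t,z\in G^k$ such that, whenever $a\geq i$, $b\leq i$ and $c\leq i$, the equation
\begin{equation}\label{eqn.ladder}
s_a+t_b-z_c=s_i+t_i-z_i
\end{equation}
forces $a=b=c=i$. We say that a set \textbf{contains} the ladder if it contains every entry of the three vectors. Taking $b=c=i$ shows that the entries of $s$ are distinct, so such a set has size at least $k$. Adding a fixed element to every entry of one of the vectors gives another ladder.

\begin{lemma}\label{lem.ladder}
\begin{enumerate}
\item If $s,t$ witness the $k$-order property in $A$, then $(s,t,s)$ is a ladder.
\item If $u\in G^k$ enumerates a progression-free set, then $(u,u,u+u)$ is a ladder.
\item If $X$ contains a ladder of length $k$, and $\pi$ is a homomorphism whose kernel meets $3X-3X$ only in $0$, then $\pi(X)$ contains a ladder of length $k$.
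\item If $X$ contains a ladder of length $k$, then the Cartesian power $X^h\subset G^h$ contains a ladder of length $k^h$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case (\ref{eqn.ladder}) reads $s_a+t_b=s_c+t_i$. The right side lies in $A$, so $a\leq b$. Hence $a=b=i$, and then $s_c=s_i$ gives $c=i$. In the second case (\ref{eqn.ladder}) reads $u_a+u_b=u_c+u_c$. So $a=b=c$, and this common value is $i$ because $b\leq i\leq a$. The third claim holds because the two sides of (\ref{eqn.ladder}) differ by an element of $3X-3X$.

For the last claim, order $[k]^h$ lexicographically, put $s_{\mathbf{i}}:=(s_{i_1},\dots,s_{i_h})$, and define $t_{\mathbf{i}}$ and $z_{\mathbf{i}}$ likewise. Suppose that $\mathbf{a}\geq\mathbf{i}$ and $\mathbf{b},\mathbf{c}\leq\mathbf{i}$ are not all equal to $\mathbf{i}$. Let $l$ be the first coordinate in which one of them differs from $\mathbf{i}$. Then $a_l\geq i_l$ and $b_l,c_l\leq i_l$, so (\ref{eqn.ladder}) fails in coordinate $l$.
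\end{proof}

A ladder cannot fill much of a union of cosets of a large elementary Abelian subgroup. We prove this by the method of Croot, Lev and Pach \cite{clp} and Ellenberg and Gijswijt \cite{ellgij}, in the group ring form due to Petrov \cite{pet}; see also \cite{bcc}. The first part of Lemma \ref{lem.ladder} is what allows us to work in any characteristic.

\begin{lemma}\label{lem.poly}
Suppose that $G$ is finite, $p$ is prime, $V\leq G$ is isomorphic to $\F_p^n$, and $X\subset G$ contains a ladder of length $k$. Then $k\leq 3e^{-n/18}|X+V|$.
\end{lemma}
\begin{proof}
Work in the group algebra $\F_p[G]$, writing $[g]$ for the basis element corresponding to $g\in G$. Let $v_1,\dots,v_n$ be a basis of $V$ and put $y_l:=[v_l]-[0]$. Then $y_l^p=0$, and the monomials $y^\lambda$ with $\lambda\in\{0,\dots,p-1\}^n$ form a basis of $\F_p[V]$. Let $\mathfrak{a}$ be the ideal of $\F_p[G]$ generated by the monomials of total degree greater than $(p-1)n/3$. In a product of three such monomials some exponent is at least $p$, so $\mathfrak{a}^3=0$.

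By Hoeffding's inequality there are at most $e^{-n/18}p^n$ monomials of degree at most $(p-1)n/3$. This bounds the dimension of the space spanned in $\F_p[G]/\mathfrak{a}$ by any coset of $V$. Each of $X$ and $-X$ therefore spans a space of dimension at most $d:=e^{-n/18}|X+V|$ modulo $\mathfrak{a}$.

It follows that, modulo $\mathfrak{a}$, there are at most $d$ indices $i$ for which $[s_i]$ lies outside the span of $\{[s_a]:a>i\}$. The same bound holds for $[t_i]$ and $\{[t_b]:b<i\}$, and for $[-z_i]$ and $\{[-z_c]:c<i\}$. If $k>3d$, then some $i$ is of none of these three kinds, and $\mathfrak{a}$ contains elements
\begin{equation*}
[s_i]+\sum_{a>i}\alpha_a[s_a],\qquad [t_i]+\sum_{b<i}\beta_b[t_b],\qquad [-z_i]+\sum_{c<i}\gamma_c[-z_c].
\end{equation*}
Their product is $0$. However, the definition of a ladder shows that the coefficient of $[s_i+t_i-z_i]$ in this product is $1$, a contradiction.
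\end{proof}

Taking $X=G$ shows that Proposition \ref{prop.box} has the right shape. If $n$ is the least number of generators of a finite Abelian group $G$, then the longest order in $G$ has length between $2^{-n}|G|$ and $3e^{-n/18}|G|$.

For sparse sets we need a way to produce the subgroup $V$. In $\F_2^\infty$ Sanders uses an argument of Green and Ruzsa \cite[Proposition 6.1]{greruz}: pass to a minimal quotient which still represents the set faithfully, and show that the set is dense there. In a general group the set need not be dense in a minimal quotient. What remains true is that a bounded sumset of it occupies at least a $1/p$ proportion of the $p$-torsion, for every prime $p$ at once. We remove the factor $p$ by applying this observation to a high power of the set. Write $G[m]:=\{x\in G:mx=0\}$.

\begin{lemma}\label{lem.torsion}
Suppose that $G$ is finite, and that $X\subset G$ contains a ladder of length $k$ and has $|X+X|\leq Kk$. Then
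\begin{equation*}
|(2X-2X)\cap G[m]|\leq m^{180\log K}\quad\text{for all }m\geq 1.
\end{equation*}
\end{lemma}
\begin{proof}
Put $E:=2X-2X$ and $D:=E-E=4X-4X$. Since $k\leq|X|\leq Kk$, the Pl\"unnecke--Ruzsa inequality gives
\begin{equation*}
|X+D|\leq K^9|X|\leq K^{10}k.
\end{equation*}
Fix $h\geq 1$. Let $H$ be maximal among the subgroups of $G^h$ meeting $D^h$ only in $0$, and let $\pi:G^h\rightarrow Q:=G^h/H$ be the quotient map. Then $\pi$ is injective on $E^h$. Moreover $3X-3X\subset D$, so $\pi(X^h)$ contains a ladder of length $k^h$ by Lemma \ref{lem.ladder}.

Let $p$ be a prime dividing $|Q|$, so that $p\leq|G|$, and let $V:=Q[p]$ have order $p^n$. The preimage of a subgroup of $Q$ of order $p$ properly contains $H$, and so contains a non-zero element of $D^h$. That element is not in $H$. Thus each line through the origin in $V$ contains a non-zero element of $B:=V\cap\pi(D^h)$, and
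\begin{equation*}
|B|\geq\frac{p^n-1}{p-1}\geq\frac{|V|}{p}.
\end{equation*}
Every coset of $V$ which meets $\pi(X^h)$ contains at least $|B|$ elements of $\pi(X^h)+B$. Hence
\begin{equation*}
|\pi(X^h)+V|\leq p\,|\pi(X^h)+B|\leq p\,|X+D|^h\leq p\,(K^{10}k)^h.
\end{equation*}
Lemma \ref{lem.poly} now gives $k^h\leq 3e^{-n/18}p(K^{10}k)^h$, and therefore
\begin{equation*}
n\leq\rho:=18\log(3|G|)+180h\log K.
\end{equation*}
As this holds for every $p$, the group $Q$ is a direct sum of at most $\rho$ cyclic groups, and so $|Q[m]|\leq m^\rho$. Finally, $\pi$ maps $(E\cap G[m])^h$ injectively into $Q[m]$, whence
\begin{equation*}
|E\cap G[m]|\leq m^{\rho/h}.
\end{equation*}
Letting $h\rightarrow\infty$ completes the proof.
\end{proof}

It matters that the exponent here does not depend on $m$, since this is what makes the union bound in the third part converge.

\begin{lemma}\label{lem.torus}
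Suppose that $X\subset G$ contains a ladder of length $k$ and has $|X+X|\leq Kk$. Then there is a homomorphism $\phi:G\rightarrow\T^n$, with $n\leq 180\log K+3$, whose restriction to $X$ is a Freiman isomorphism onto its image. Moreover, any subset of $X$ which $\phi$ maps into a translate of $[0,\frac12)^n$ is Freiman isomorphic to a set of integers.
\end{lemma}
\begin{proof}
For the first claim it suffices to find $\phi$ whose kernel meets $2X-2X$ only in $0$. Since $\T^n$ is divisible, homomorphisms into it extend from subgroups, and we may assume that $X$ generates $G$. Then $G$ has a finite quotient whose kernel meets $3X-3X$ only in $0$. By Lemma \ref{lem.ladder} the hypotheses pass to this quotient, so we may assume that $G$ is finite.

Put $n:=\lceil 180\log K\rceil+2$, and let the coordinates of $\phi$ be independent uniformly random characters of $G$. An element of order $m$ lies in $\ker\phi$ with probability $m^{-n}$. By Lemma \ref{lem.torsion}, the expected number of non-zero elements of $2X-2X$ in $\ker\phi$ is at most
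\begin{equation*}
\sum_{m\geq 2}m^{180\log K-n}\leq\sum_{m\geq 2}m^{-2}<1.
\end{equation*}
Some choice of $\phi$ therefore has none.

The second claim is the usual rectification argument (\emph{cf.} \cite{blr}). If $x,y,x',y'\in[0,\frac12)^n$ then $x+y-x'-y'\in(-1,1)^n$, so this vector vanishes in $\T^n$ only if it vanishes in $\R^n$. Thus the subset is Freiman isomorphic to a finite set $Y\subset\R^n$. The group generated by $Y$ is free Abelian, and so has a homomorphism to $\Z$ which kills no non-zero element of the finite set $2Y-2Y$.
\end{proof}

The theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm.main}]
If $k\leq 2$ take $I=J=\{1\}$. Otherwise let $I$ be given by Lemma \ref{lem.doubling} and fix $o\in I$. The vectors $(s_i)_{i\in I}$ and $(t_i)_{i\in I}$ witness the $|I|$-order property in $A$. By Lemma \ref{lem.ladder},
\begin{equation*}
(s_i+t_o)_{i\in I},\qquad (s_o+t_i)_{i\in I},\qquad (s_i+t_o)_{i\in I}
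\end{equation*}
is a ladder of length $|I|$, and it is contained in $X_I$. Lemma \ref{lem.torus} supplies $\phi:G\rightarrow\T^n$ with $n=O(\log K)$, which proves the first part.

Partition $\T^n$ into $4^n$ translates of $[0,\frac14)^n$. There is $J\subset I$ with $|J|\geq 16^{-n}|I|=K^{-O(1)}k$ such that the points $\phi(s_i)$ with $i\in J$ lie in one cell, and the points $\phi(t_i)$ with $i\in J$ also lie in one cell. Then $\phi(X_J)$ lies in a translate of $[0,\frac12)^n$, and the second part follows from Lemma \ref{lem.torus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.roth}]
Let $u\in G^N$ enumerate $A$. The set $X:=A+A$ has $|X+X|\leq K^4N$. It contains the ladder obtained from $(u,u,u+u)$ by adding $u_1$ to each entry of the first two vectors. Apply Lemma \ref{lem.torus} and partition $\T^n$ into $2^n$ translates of $[0,\frac12)^n$. Since $A+u_1\subset X$, we obtain a subset of $A$ of size $M\geq 2^{-n}N=K^{-O(1)}N$ which is Freiman isomorphic to some $B\subset\Z$.

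The set $B$ is progression-free, and Ruzsa \cite{ruz} proved that any such set of $M$ integers has $|B+B|\geq\frac12(M/r_3(M))^{1/4}M$. Here $|B+B|\leq KN\leq K^{O(1)}M$, and so
\begin{equation*}
\frac{N}{r_3(N)}\leq K^{O(1)}\frac{M}{r_3(M)}\leq K^{O(1)}.\qedhere
\end{equation*}
\end{proof}

To deduce the corollary we move to $\Z$, where a pigeonhole argument of Croot, Ruzsa and Schoen \cite{crs} finds progressions in sparse sumsets.

\begin{proof}[Proof of Corollary \ref{cor.ap}]
Suppose that $A$ has the $k$-order property and put $K:=2N/k\geq 2$. It is enough to show that $N\leq K^{O(r)}$, since then $k\leq 2N^{1-c/r}$.

By Theorem \ref{thm.main}, a subset of $A$ is Freiman isomorphic to some $B\subset\Z$ with the $k'$-order property, where $k'\geq K^{-O(1)}N$. In particular $|B|\leq N$, and $B$ contains no non-constant $r$-term progression. If $k'=1$ we are done. Otherwise put $l:=\lfloor k'/2\rfloor$. The first $l$ entries of the first witnessing vector and the last $l$ entries of the second give sets $S,T\subset\Z$ of size $l$ with $S+T\subset B$.

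Some $x$ has at least $l^2/N$ representations in $S+T$. The set $U:=S\cap(x-T)$ then has $x+U-U\subset B$, and $L:=N/|U|$ satisfies $L\leq(N/l)^2=K^{O(1)}$. Since $|U-U|\leq L|U|$ we have $|2U-2U|\leq L^4|U|$. Consider the map
\begin{equation*}
U^r\rightarrow U\times(2U-2U)^{r-2};\qquad u\mapsto\bigl(u_1,(u_j-2u_{j+1}+u_{j+2})_{j=1}^{r-2}\bigr).
\end{equation*}
If distinct $u$ and $u'$ had the same image, then $u-u'$ would be a non-zero arithmetic progression in $U-U$ starting at $0$. This would give a non-constant $r$-term progression in $B$. So the map is injective, and $|U|^r\leq|U|(L^4|U|)^{r-2}$. Hence $|U|\leq L^{4r-8}$ and $N=L|U|\leq K^{O(r)}$.
\end{proof}

When the whole group has exponent $r\geq 2$ one can say more. A homomorphism to $\T^n$ then takes at most $r^n$ values, so the first part of Theorem \ref{thm.main} gives $k\leq 3r^{O(\log K)}$. Sets of size $N$ are therefore $O(N^{1-c/\log r})$-stable, and Proposition \ref{prop.box} shows that the order of magnitude $1/\log r$ is correct. The same proposition, applied to $\F_3^n$, shows that the bound $O(\log K)$ on the dimension of the torus cannot be improved. We do not know the right dependence on $r$ in Corollary \ref{cor.ap}.

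We finish with the lower bound. The construction is that of \cite{san}, but it is more efficient to use far fewer blocks and to choose them at random.

\begin{proof}[Proof of Proposition \ref{prop.lower}]
Let $l\geq 1$, put $\theta:=(3+2\sqrt2)/8$ and $R:=\lceil\theta^{-l}\rceil$. For $P\subset[2l]$ let $W_P\leq\F_2^\infty$ be the space of vectors supported on $P$. Choose $P_1,\dots,P_R$ independently and uniformly from the $l$-element subsets of $[2l]$, and let $u_1,\dots,u_R,w_1,\dots,w_R$ be linearly independent modulo $W_{[2l]}$. Enumerate $W_{P_b}$ as $(x_{b,a})_{a\in[2^l]}$ and $W_{[2l]\setminus P_b}$ as $(y_{b,a})_{a\in[2^l]}$. Order the pairs $(b,a)$ lexicographically and put
\begin{equation*}
s_{(b,a)}:=u_b+x_{b,a}\quad\text{and}\quad t_{(b,a)}:=w_b+y_{b,a}.
\end{equation*}
The sum $s_{(b,a)}+t_{(b',a')}$ determines $b$ and $b'$, and when $b=b'$ it also determines $a$ and $a'$. The set $A$ of those sums with $(b,a)\leq(b',a')$ therefore has the $k$-order property with $k=R2^l\geq(2/\theta)^l$.

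On the other hand
\begin{equation*}
|A|\leq\sum_{b,b'}|W_{P_b}+W_{[2l]\setminus P_{b'}}|=4^l\sum_{b,b'}2^{-|P_{b'}\setminus P_b|}.
\end{equation*}
For $b\neq b'$ the expectation of the last summand is
\begin{equation*}
\binom{2l}{l}^{-1}\sum_{j=0}^l\binom{l}{j}^22^{-j}\leq(2l+1)4^{-l}\left(1+2^{-1/2}\right)^{2l}=(2l+1)\theta^l.
\end{equation*}
Some choice of the sets $P_b$ thus gives
\begin{equation*}
|A|\leq 4^l\left(R+(2l+1)R^2\theta^l\right)=O\left(l(4/\theta)^l\right).
\end{equation*}
Take $l$ as large as possible subject to this bound being at most $N$. Enlarge $A$ to size $N$ by adding elements which are not sums of an entry of $s$ and an entry of $t$. Since $\log(2/\theta)/\log(4/\theta)=0.592\dots$, the result follows.
\end{proof}

\end{document}
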